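\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Er}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bP}{\overline{\Phi}}

\title{Optimal self-normalized Cram\'er type moderate deviations\\ for martingales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For martingale differences $X_1,\dots,X_n$, write $S_n=\sum_i X_i$ and $[S]_n=\sum_i X_i^2$.
We determine, up to constant factors, the worst-case logarithmic relative error in the normal
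approximation of $\PP(S_n/\sqrt{[S]_n}\ge x)$ under the conditional moment assumptions of Fan,
Grama, Liu and Shao. The upper bounds improve their expansions and the later extension by Fan and
Shao. They come from a martingale counterpart of the theorem of Jing, Shao and Wang, which needs
only second moments.

\medskip\noindent\emph{Keywords:} martingales, self-normalized sums, Cram\'er type moderate
deviations, Berry--Esseen bounds, optimal rates.
\end{abstract}

\section{Introduction}

Consider first independent centered random variables $X_1,\dots,X_n$ with finite variances, and put
\[
S_n=\sum_{i=1}^nX_i,\qquad [S]_n=\sum_{i=1}^nX_i^2,\qquad B_n^2=\sum_{i=1}^n\E X_i^2,\qquad
W_n=S_n/\sqrt{[S]_n}.
\]
Student's statistic is an increasing function of $W_n$. The accuracy of small $p$-values in the
$t$-test is therefore governed by
\[
R_n(x)=\ln\frac{\PP(W_n\ge x)}{1-\Phi(x)},\qquad x\ge0,
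\]
where $\Phi$ is the standard normal distribution function. Building on Shao \cite{S97,S99}, Jing,
Shao and Wang \cite{JSW03} bounded $R_n(x)$ by truncated moments. If $\rho\in(0,1]$,
$\sum_i\E|X_i/B_n|^{2+\rho}\le\eps_n^\rho$ and $\max_i\E X_i^2\le\kappa_n^2B_n^2$, their result gives
\begin{equation}\label{jsw}
|R_n(x)|\le C(1+x)^{2+\rho}\eps_n^\rho,\qquad 0\le x=o(\min\{\eps_n^{-1},\kappa_n^{-1}\}).
\end{equation}

Fan, Grama, Liu and Shao \cite{FGLS} treated martingale differences whose total conditional variance
lies within $\delta_n^2B_n^2$ of $B_n^2$. Under the conditional versions of the two assumptions
above, for any $\rho>0$ and with $\rho_1=\min\{\rho,1\}$, their Theorem 2.1 gives
\begin{equation}\label{old1}
|R_n(x)|\le C_\rho\Big(x^{2+\rho_1}\eps_n^{\rho_1}+x^2\delta_n^2
+(1+x)\big(\eps_n^{\rho/(3+\rho)}+\delta_n\big)\Big).
\end{equation}
When $\rho\le1$ and each conditional moment of order $2+\rho$ is at most $(\gamma_nB_n)^\rho$ times
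the conditional variance, their Corollary 2.3 gives
\begin{equation}\label{old2}
|R_n(x)|\le C_\rho\Big(x^{2+\rho}\gamma_n^{\rho}+x^2\delta_n^2
+(1+x)\big(\widehat\gamma_n(x)+\delta_n\big)\Big),\qquad
\widehat\gamma_n(x)=\frac{\gamma_n^{\rho(2-\rho)/4}}{1+x^{\rho(2+\rho)/4}}.
\end{equation}
Fan and Shao \cite{FS23} extended \eqref{old2} to conditional variances with exponential tails,
keeping the term $\widehat\gamma_n$. To our knowledge, these are the best bounds available under such
assumptions. They are much weaker than \eqref{jsw}: for i.i.d.\ variables with three moments and fixed
$x$, they give $n^{-1/8}$ instead of $n^{-1/2}$. For related results in other settings, see Gao, Shao
and Shi \cite{GSS22} and Jirak \cite{J26} on weakly dependent sequences with block normalizations,
and Fang, Koike and Su \cite{FKS26} on standardized martingales.

In this paper we find the correct order of the error. In \eqref{old1} we replace
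$\eps_n^{\rho/(3+\rho)}$ by $\eps_n^{\rho/(2+\rho)}$, and we remove the assumption involving
$\kappa_n$. In \eqref{old2} we replace $\widehat\gamma_n(x)$ by $\gamma_n^\rho$ if $\rho<1$, and by
$\gamma_n|\ln\gamma_n|$ if $\rho=1$. We then show that both new bounds are attained, up to constants,
at every $x$ in their range.

Section \ref{sec2} contains the statements and compares them with earlier work. Section \ref{sec3}
develops the tools, and Section \ref{sec4} gives the proofs.

The letters $c$ and $C$ stand for positive absolute constants which may change from line to line,
and $c_\rho,C_\rho$ may depend on $\rho$. By $O(y)$ we mean a possibly random quantity bounded in
absolute value by $Cy$. We write $\bP=1-\Phi$ and $\varphi=\Phi'$. Inequalities between random
variables hold almost surely.

\section{Main results}\label{sec2}

Let $(X_i,\F_i)_{1\le i\le n}$ be square integrable martingale differences, and write
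$\E_{i-1}=\E[\,\cdot\,|\F_{i-1}]$. Let $B_n$ be any positive number, for instance the standard
deviation of $S_n$. Put
\[
\xi_i=\frac{X_i}{B_n},\quad \sigma_i^2=\E_{i-1}\xi_i^2,\quad M_k=\sum_{i\le k}\xi_i,\quad
[M]_k=\sum_{i\le k}\xi_i^2,\quad \langle M\rangle_k=\sum_{i\le k}\sigma_i^2 .
\]
Then $W_n=M_n/\sqrt{[M]_n}$, with the convention $0/0=0$. We keep the labels of \cite{FGLS} for the
conditions.
\begin{description}
\item[(A1)] $|\langle M\rangle_n-1|\le\delta_n^2$, where $\delta_n\in[0,\frac14]$.
\item[(A2)] $\sum_{i=1}^n\E_{i-1}|\xi_i|^{2+\rho}\le\eps_n^\rho$, where $\rho>0$ and
$\eps_n\in(0,\frac14]$.
\item[(A3)] $\sigma_i\le\kappa_n$ for all $i$, where $\kappa_n\in(0,\frac14]$.
\item[(A4)] $\E_{i-1}|\xi_i|^{2+\rho}\le\gamma_n^\rho\sigma_i^2$ for all $i$, where $\rho\in(0,1]$
and $\gamma_n\in(0,\frac14]$.
\end{description}
Condition (A3) is listed only for comparison. All our assumptions are invariant under
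$X_i\mapsto-X_i$, so every upper bound also holds for the left tail.

\begin{thm}\label{th1}
Assume (A1) and (A2), and let $\rho_1=\min\{\rho,1\}$. For all $x\ge0$ with $(1+x)\eps_n\le c_\rho$,
\begin{equation}\label{new1}
|R_n(x)|\le C_\rho\Big(x^{2+\rho_1}\eps_n^{\rho_1}+x^2\delta_n^2
+(1+x)\big(\eps_n^{\rho/(2+\rho)}+\delta_n\big)\Big).
\end{equation}
\end{thm}

Under (A4), set $\widetilde\gamma_n=\gamma_n^\rho$ if $\rho<1$, and
$\widetilde\gamma_n=\gamma_n|\ln\gamma_n|$ if $\rho=1$.

\begin{thm}\label{th2}
Assume (A1) and (A4). For all $x\ge0$ with $(1+x)\gamma_n\le c_\rho$,
\begin{equation}\label{new2}
|R_n(x)|\le C_\rho\Big(x^{2+\rho}\gamma_n^{\rho}+x^2\delta_n^2
+(1+x)\big(\widetilde\gamma_n+\delta_n\big)\Big).
\end{equation}
If (A2) also holds with the same $\rho$, then $x^{2+\rho}\gamma_n^\rho$ may be replaced by
$x^{2+\rho}\eps_n^\rho$.
\end{thm}

For $\rho<1$ and $\delta_n=0$, the bound \eqref{new2} has order $(1+x)^{2+\rho}\gamma_n^\rho$, as in
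the independent case. The last assertion improves Theorem 2.4 of \cite{FGLS}, from which it removes
the terms $(1+x)x^\rho\gamma_n^\rho$ and $(1+x)\widehat\eps_n(x,\rho)$.

\begin{corollary}\label{co1}
Under (A1) and (A2) with $\eps_n,\delta_n\to0$, we have $\PP(W_n\ge x)/\bP(x)\to1$ uniformly for
\[
0\le x=o\big(\min\{\eps_n^{-\rho_1/(2+\rho_1)},\ \delta_n^{-1}\}\big).
\]
Moreover,
\[
\sup_{x\in\mathbf R}|\PP(W_n\le x)-\Phi(x)|\le
\begin{cases}
C_\rho(\eps_n^{\rho/(2+\rho)}+\delta_n)&\text{under (A1) and (A2)},\\
C_\rho(\widetilde\gamma_n+\delta_n)&\text{under (A1) and (A4)}.
\end{cases}
\]
\end{corollary}

For example, let $\rho=1$ and let the parameters be of order $n^{-1/2}$. Under (A2), the normal range
grows from $o(n^{1/8})$ in \cite[Corollary 2.1]{FGLS} to $o(n^{1/6})$. Under (A4), the Berry--Esseen
rate $n^{-1/8}$ implied by \eqref{old2} becomes $n^{-1/2}\ln n$. The rate $\widetilde\gamma_n$ was
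known for the standardized martingale $M_n$; see Bolthausen \cite{B82}, El Machkouri and Ouchti
\cite{EO07} and Fan \cite{F19}.

Haeusler \cite{H88} for $M_n$, and Fan and Shao \cite{FS18} for $W_n$, showed that the exponent
$\rho/(3+\rho)$ is optimal when only the \emph{expectation} of the sum in (A2) is bounded. Theorem
\ref{th1} does better because it uses the almost sure bound. The next result shows that no further
gain is possible.

\begin{thm}\label{th3}
Let $\rho>0$, $x\ge0$, $\delta\in[0,\frac14]$ and $0<\eps\le c_\rho/(1+x)$. For some $n$ there are
martingale differences satisfying (A1) and (A2) with $\delta_n=\delta$, $\eps_n=\eps$ and
$B_n^2=\E S_n^2$, for which
\[
|R_n(x)|\ge c_\rho\Big(x^{2+\rho_1}\eps^{\rho_1}+x^2\delta^2
+(1+x)\big(\eps^{\rho/(2+\rho)}+\delta\big)\Big).
\]
In the same sense, \eqref{new2} is attained under (A1) and (A4) for every $\rho\in(0,1]$, $x\ge0$,
$\delta\in[0,\frac14]$ and $0<\gamma\le c_\rho/(1+x)$.
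\end{thm}

\begin{remark}\label{re1}
The range in Theorem \ref{th1} has the right order too. Even under (A3) with $\kappa_n$ arbitrarily
small, both \eqref{old1} and \eqref{new1} can fail when $x\eps_n\to\infty$; see Section \ref{secrem}.
Thus the range printed as $o(\max\{\eps_n^{-1},\kappa_n^{-1}\})$ in \cite[Theorem 2.1]{FGLS} cannot be
taken beyond the order $\eps_n^{-1}$.
\end{remark}

Theorems \ref{th1} and \ref{th2} follow from one estimate which needs no moments beyond the second.
Let $\psi(u)=\min\{u^2,|u|^3\}$ and $\ell_i(r)=\E_{i-1}\psi(\xi_i/r)$ for $r>0$. Define
\[
\Delta_x=\Big\|\sum_{i=1}^n\ell_i\Big(\frac1{1+x}\Big)\Big\|_\infty,\qquad
\Lambda(r)=\Big\|\sum_{i=1}^n\ell_i(r)\one_{\{\langle M\rangle_i>1-r^2\}}\Big\|_\infty .
\]

\begin{thm}\label{th4}
Assume (A1). Let $a>0$ satisfy
\begin{equation}\label{crit}
a\ge\delta_n\qquad\text{and}\qquad\int_{a\wedge1}^1\Lambda(r)\,dr\le a .
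\end{equation}
Then, for all $x\ge0$ with $\Delta_x\le c(1+x)^2$,
\[
|R_n(x)|\le C\big(\Delta_x+x^2\delta_n^2+(1+x)a\big).
\]
\end{thm}

For independent variables, $\Delta_x$ is exactly the error term of \cite[Theorem 2.1]{JSW03}. The term
$(1+x)a$ is the cost of dependence. A martingale may wait until it is near the level $x$, with little
variance left, and only then use increments that are far from normal.

Finally, we consider the following substitute for (A1), introduced in \cite{FS23}.
\begin{description}
\item[(A1$'$)] $\PP(|\langle M\rangle_n-1|\ge y)\le K_0\exp\{-y/\delta_n^2\}$ for all $y>0$, where
$K_0\ge1$ and $\delta_n\in(0,\frac14]$.
\end{description}

\begin{corollary}\label{co2}
Assume (A1$'$) and (A4). For all $x\ge0$ with $(1+x)(\gamma_n+\delta_n)\le c_{\rho,K_0}$,
\[
|R_n(x)|\le C_{\rho,K_0}\Big(x^{2+\rho}\gamma_n^\rho+x^2\delta_n+x^4\delta_n^2
+(1+x)\big(\widetilde\gamma_n+\delta_n\sqrt{|\ln\delta_n|}\,\big)\Big).
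\]
\end{corollary}

\begin{remark}\label{re2}
Theorem 2.1 of \cite{FS23} has $\widehat\gamma_n(x)+\delta_n|\ln\delta_n|$ in the last bracket, and no
term $x^4\delta_n^2$. Corollary \ref{co2} therefore improves it for $x=O(\delta_n^{-1/2})$, which
includes the whole range where the error tends to zero. For $\delta_n^{-1/2}\ll x\ll\delta_n^{-1}$ we
show in Section \ref{secrem} that $x^4\delta_n^2$ cannot be omitted. In that range, this term has to be
added to the bound stated in the arXiv version of \cite{FS23}.
\end{remark}

\section{Preliminary lemmas}\label{sec3}

We use the conjugate measure for martingales, as in Grama and Haeusler \cite{GH00} and \cite{FGLS}.
The truncation level $1/(1+x)$, the linearization in the lower bound, and the removal of large summands
by the Cauchy--Schwarz inequality come from \cite{S97,S99,JSW03}. The quadratic minorant of the square
root is used in \cite{SZ16,FGLS}.

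The main difference from \cite{FGLS} is that we do not estimate the quadratic remainder separately. We
write it, together with the number of large summands, as a sum of adapted increments, and we tilt the
whole sum. This requires a Berry--Esseen bound in which the conditional variances are compared, step by
step, with another predictable sequence. That bound is Proposition \ref{BE}, whose proof is a dyadic
form of Bolthausen's method \cite{B82}.

We shall often use the standard estimate $c\le(1+x)e^{x^2/2}\,\bP(x)\le C$ for $x\ge0$, and the fact
that
\begin{equation}\label{mono}
r^2\psi(u/r)\ \text{is nonincreasing and}\ r^3\psi(u/r)\ \text{is nondecreasing in } r>0 .
\end{equation}
In particular, $\psi(ku)\le k^3\psi(u)$ for $k\ge1$, and $\psi(u+v)\le8\psi(u)+8\psi(v)$.

\begin{lemma}\label{lepsi}
If $s^2=\E U^2<\infty$, $s\ge0$, then $\psi(s)\le3\,\E\psi(U)$ and
$\E\psi(U-\E U)\le\E\psi(|U|+s)\le32\,\E\psi(U)$. The same holds for conditional expectations.
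\end{lemma}

\begin{proof}
We have $\E\psi(U)\ge\min\{1,s/2\}\,\E[U^2\one_{\{|U|>s/2\}}]\ge\frac38\psi(s)$. The rest follows from
$|\E U|\le s$ and $\psi(|U|+s)\le8\psi(U)+8\psi(s)$.
\end{proof}

\begin{proposition}\label{BE}
Let $(\eta_i,\F_i)_{1\le i\le n}$ be square integrable martingale differences, and let $v_i\ge0$ be
$\F_{i-1}$-measurable. Put $Y_k=\sum_{i\le k}\eta_i$, $T_k=\sum_{i\le k}v_i$ and
\[
d_i(r)=\E_{i-1}\psi\Big(\frac{\eta_i}r\Big)+\psi\Big(\frac{\sqrt{v_i}}r\Big)
+\frac{|\E_{i-1}\eta_i^2-v_i|}{r^2},\qquad
H(r)=\Big\|\sum_{i=1}^nd_i(r)\one_{\{T_i>1-r^2\}}\Big\|_\infty .
\]
If $\beta>0$ satisfies $|T_n-1|\le\beta^2$ and $\int_\beta^\infty H(r)\,dr\le\beta$, then
\[
D:=\sup_u|\PP(Y_n\le u)-\Phi(u)|\le C\beta .
\]
\end{proposition}

\begin{proof}
Let $r_j=2^jK\beta$ for $j\ge0$, where $K\ge8$ is chosen at the end. Until then, the constants $C$ do not
depend on $K$. By \eqref{mono}, $r^3H(r)$ is nondecreasing, so $H\ge H(r_j)/8$ on $[r_j,r_{j+1}]$. Hence
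\begin{equation}\label{sums}
\sum_{j\ge0}r_jH(r_j)\le8\beta,\qquad \sum_{j\ge0}H(r_j)\le8/K\le1 .
\end{equation}
The set $I_j=\{i:T_i>1-r_j^2\}$ is a nonempty terminal segment of $\{1,\dots,n\}$, and
$\{i\in I_j\}\in\F_{i-1}$. Since $H(r_j)\le1$, we have $v_i\le r_j^2$ for $i\in I_j$. Apart from its
first term, the sum $\sum_{i\in I_j}v_i$ is at most $r_j^2+\beta^2$. Therefore
\begin{equation}\label{remvar}
\sum_{i\in I_j}\E_{i-1}\eta_i^2\le\sum_{i\in I_j}v_i+r_j^2H(r_j)\le4r_j^2 .
\end{equation}

\emph{Step 1: visits near a point.}
Fix $u\in\mathbf R$ and put $m_j=\min_{i\in I_j}|Y_{i-1}-u|$. For $z>0$, let $\nu$ be the first $k<n$
such that $k+1\in I_j$ and $|Y_k-u|\le z$, and let $\nu=n$ if there is none. This is a stopping time,
and $\{\nu<n\}=\{m_j\le z\}$. On this event, \eqref{remvar} and Chebyshev's inequality give
$\PP(|Y_n-Y_\nu|\le3r_j\,|\,\F_\nu)\ge\frac12$. Thus
\[
\PP(m_j\le z)\le2\,\PP(|Y_n-u|\le z+3r_j)\le4D+2(z+3r_j).
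\]
With $\omega(z)=1/(1+z^2)$, it follows that
\begin{equation}\label{visit}
\E\,\omega(m_j/r_j)=\int_0^\infty\PP(m_j\le r_jz)\,|\omega'(z)|\,dz\le C(D+r_j).
\end{equation}

\emph{Step 2: telescoping.}
Let $F(z,A)=\Phi(-z/\sqrt A)$, so that $F_A=\frac12F_{zz}$. For $A\in[\frac14,3]$, the first four
$z$-derivatives of $F$ are $O(\omega(z))$. For $A\in[\frac14,2]$, $v\in[0,1]$ and $z,y\in\mathbf R$, we
claim that
\begin{align}
F(z+y,A)&=F(z,A)+yF_z(z,A)+\tfrac12y^2F_{zz}(z,A)+O(\omega(z)\psi(y)),\label{tay1}\\
F(z,A+v)&=F(z,A)+\tfrac12vF_{zz}(z,A)+O(\omega(z)\psi(\sqrt v)).\label{tay2}
\end{align}
If $|y|\le1+|z|/2$, then $\omega\le C\omega(z)$ between $z$ and $z+y$, and \eqref{tay1} follows from
Taylor's formula with remainders of orders two and three. If $|y|>1+|z|/2$, then $|y|\le y^2=\psi(y)$
and $1\le4\omega(z)y^2$, so every term in \eqref{tay1} is $O(\omega(z)\psi(y))$. Formula \eqref{tay2} is
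Taylor's formula in $A$, combined with $v^2\le\psi(\sqrt v)$.

Put $A_k=r_0^2+1-T_k$ and $I_{-1}=\emptyset$. The variable $A_i$ is $\F_{i-1}$-measurable, and
$A_{i-1}=A_i+v_i$. On $\{i\in I_j\setminus I_{j-1}\}$ we have $r_j^2/4\le A_i\le2r_j^2$ and
$v_i\le r_j^2$. Since $F(z,A)=F(z/r_j,A/r_j^2)$, formulas \eqref{tay1} and \eqref{tay2} give, on this
event,
\[
\big|\E_{i-1}F(Y_i-u,A_i)-F(Y_{i-1}-u,A_{i-1})\big|
\le Cd_i(r_j)\,\omega\Big(\frac{Y_{i-1}-u}{r_j}\Big)\le Cd_i(r_j)\,\omega\Big(\frac{m_j}{r_j}\Big).
\]
Sum over $i$ and $j$ and take expectations. By \eqref{visit} and \eqref{sums}, for every $u$,
\begin{equation}\label{smooth}
\Big|\E\,\Phi\Big(\frac{u-Y_n}{\sqrt{A_n}}\Big)-\Phi\Big(\frac u{\sqrt{1+r_0^2}}\Big)\Big|
\le C\sum_{j\ge0}H(r_j)(D+r_j)\le C\Big(\frac DK+\beta\Big).
\end{equation}

\emph{Step 3: removing the smoothing.}
Since $\sqrt{A_n}\le2r_0$,
\[
\one_{\{Y_n\le u\}}\le\Phi\Big(\frac{u+4r_0-Y_n}{\sqrt{A_n}}\Big)
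+\int_2^\infty\one_{\{0\le u-Y_n\le2r_0(s-2)\}}\varphi(s)\,ds .
\]
The integral has expectation at most $2\bP(2)D+r_0\le D/20+r_0$. For a standard normal $Z$,
\[
\Phi\big((u+4r_0)/\sqrt{1+r_0^2}\,\big)=\E\,\Phi(u+4r_0-r_0Z)\le\Phi(u)+2r_0 .
\]
Hence \eqref{smooth}, applied at $u+4r_0$, yields
\[
\PP(Y_n\le u)-\Phi(u)\le(1/20+C/K)D+CK\beta .
\]
The same argument for $-Y$ bounds $\Phi(u)-\PP(Y_n\le u)$ by the same quantity. It remains to choose $K$
so that $1/20+C/K\le1/2$.
\end{proof}

From now on we drop the subscript $n$ from $\delta_n,\eps_n,\gamma_n$, and for a given $x\ge0$ we write
\[
\lambda=1+x,\qquad h=1/\lambda .
\]
In the rest of this section we assume the hypotheses of Theorem \ref{th4}, and put
\[
\ell_i=\ell_i(h),\qquad \Delta=\Delta_x,\qquad w_i=|\xi_i|+\sigma_i,\qquad
\Er=\Delta+x^2\delta^2+\lambda a .
\]
Note that $\lambda^2\delta^2\le2\Er$, because $\delta^2\le a$. We call $\F_i$-measurable random
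variables $y_i$ and events $G_i\in\F_i$ \emph{admissible} if, for all $i$,
\begin{description}
\item[(B1)] $|y_i|\le6(w_i\wedge h)$ and $|y_i-\xi_i|\le6\lambda w_i^2$;
\item[(B2)] $|\E_{i-1}y_i|\le6h\ell_i$;
\item[(B3)] $\PP(G_i^c\,|\,\F_{i-1})\le\min\{\frac12,\ell_i\}$.
\end{description}
For such a family and $0\le t\le5\lambda$, define
\[
z_i=\E_{i-1}[\one_{G_i}e^{ty_i}],\qquad d\PP^t=\prod_{i=1}^n\frac{\one_{G_i}e^{ty_i}}{z_i}\,d\PP .
\]
Since $|ty_i|\le30$, condition (B3) gives $c\le z_i\le C$. The probability $\PP^t$ is absolutely
continuous with respect to $\PP$, so almost sure bounds remain valid under it. For bounded
$\F_i$-measurable $U$, its conditional expectation is
$\E^t_{i-1}U=\E_{i-1}[U\one_{G_i}e^{ty_i}]/z_i$. Put $b_i=\E^t_{i-1}y_i$ and $\eta_i=y_i-b_i$.

\begin{lemma}\label{letilt}
For an admissible family, $0\le t\le5\lambda$ and $r>0$,
\begin{gather*}
\ln z_i=\tfrac12t^2\sigma_i^2+O(\ell_i),\qquad b_i=t\sigma_i^2+O(h\ell_i),\\
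\E^t_{i-1}\eta_i^2=\sigma_i^2+O(h^2\ell_i),\qquad \E^t_{i-1}\psi(\eta_i/r)\le C\ell_i(r).
\end{gather*}
\end{lemma}

\begin{proof}
Let $U=y_i/h$, $s=\sigma_i/h$ and $\theta=th\in[0,5]$. By (B1), we have $|U|\le6$ and
\[
|U|^3+|U^2-\xi_i^2/h^2|\le C\psi(w_i/h).
\]
Lemma \ref{lepsi} and (B2) then show that $\E_{i-1}U$, $\E_{i-1}U^2-s^2$ and $\E_{i-1}|U|^3$ are all
$O(\ell_i)$. By (B3), inserting $\one_{G_i}$ changes the conditional mean of a variable of size $O(1)$
by $O(\ell_i)$. Expanding the exponential, we get
\begin{gather*}
z_i=1+\tfrac12\theta^2s^2+O(\ell_i),\qquad
\E_{i-1}[Ue^{\theta U}\one_{G_i}]=\theta s^2+O(\ell_i),\\
\E_{i-1}[U^2e^{\theta U}\one_{G_i}]=s^2+O(\ell_i).
\end{gather*}
Suppose that $s\le1$. Then $\ell_i\le s^2$ and $s^4\le\psi(s)\le3\ell_i$. Since $c\le z_i\le C$, we have
$\ln z_i=z_i-1+O(s^4)$ and $1/z_i=1+O(s^2)$, and the first three assertions follow. If $s>1$, then
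$1<s^2\le3\ell_i$, and they hold because $\ln z_i$, $b_i/h$ and $\eta_i/h$ are $O(1)$.

For the last assertion, use Lemma \ref{lepsi} twice:
\[
\E^t_{i-1}\psi(\eta_i/r)\le32\,\E^t_{i-1}\psi(y_i/r)\le C\,\E_{i-1}\psi(w_i/r)\le C\ell_i(r).\qedhere
\]
\end{proof}

\begin{proposition}\label{tail}
For an admissible family, let $L=\sum_iy_i$ and $G=\bigcap_iG_i$. If
$|u-x|\le2x\delta^2+40h\Delta$, then
\[
p:=\PP(G\cap\{L\ge u\})=\bP(x)\,e^{O(\Er)} .
\]
\end{proposition}

\begin{proof}
We apply Proposition \ref{BE} under $\PP^t$, with $v_i=\sigma_i^2$. By Lemmas \ref{lepsi} and
\ref{letilt}, $d_i(r)\le C(\ell_i(r)+h^2\ell_i/r^2)$. Hence \eqref{mono} gives
\[
H(r)\le C\Lambda(r)\quad(r\le h),\qquad H(r)\le Ch^2\Delta/r^2\quad(r\ge h).
\]
By \eqref{crit}, $\int_a^\infty H(r)\,dr\le C(a+h\Delta)\le Ch\Er$. Since $h\Er\ge a\ge\delta$, we may
take $\beta=Ch\Er$. Thus $Y_n=\sum_i\eta_i$ satisfies
\begin{equation}\label{BEt}
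\sup_y|\PP^t(Y_n\le y)-\Phi(y)|\le C_1h\Er,\qquad 0\le t\le5\lambda .
\end{equation}
Let $\Psi=\sum_i\ln z_i$. By Lemma \ref{letilt} and (A1), for an absolute constant $C_2\ge40$,
\begin{equation}\label{drift}
|L-Y_n-t|\le t\delta^2+C_2h\Delta\le Ch\Er,\qquad \Psi=\tfrac12t^2+O(\Er).
\end{equation}
Moreover $u=x+O(h\Er)$ and
\begin{equation}\label{repr}
p=\E^t\big[e^{\Psi-tL}\one_{\{L\ge u\}}\big].
\end{equation}

First take $t=x$. Then $L-u=Y_n+O(h\Er)$, so under $\PP^x$ the distribution function of $L-u$ is within
$Ch\Er$ of $\Phi$. The function $y\mapsto e^{-xy}\one_{\{y\ge0\}}$ has total variation at most $2$, and
its standard normal mean is $e^{x^2/2}\bP(x)\ge ch$. Therefore
\[
p=e^{-x^2/2+O(\Er)}\,\E^x\big[e^{-x(L-u)}\one_{\{L\ge u\}}\big]
=\bP(x)\,e^{O(\Er)}\big(1+O(\Er)\big).
\]
This proves the upper bound. It also proves the lower bound when $\Er\le c_1$, for a small absolute
constant $c_1$.

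Now let $\Er>c_1$, and choose
\[
s=\min\{2,\,40C_1h\Er\},\qquad t=\frac{u+s+C_2h\Delta}{1-\delta^2}.
\]
Then $s\ge ch$, $t\ge0$ and $t=x+O(h\Er)$. If the constant in the hypothesis $\Delta\le c\lambda^2$ is
small enough, then $t\le5\lambda$ and $\E^tY_n^2\le\frac{17}{16}+Ch^2\Delta\le2$. We have
\[
\PP^t(|Y_n|\le s)\ge s/20 .
\]
For $s=2$ this follows from Chebyshev's inequality. For $s<2$ it follows from \eqref{BEt} and
$2\varphi(2)>1/10$. On $\{|Y_n|\le s\}$, \eqref{drift} gives $u\le L\le t+Ch\Er$. So, by \eqref{repr},
\[
p\ge\frac s{20}\,e^{-t^2/2-C\Er}\ge c\,\bP(x)\,e^{-C\Er}.
\]
Since $\Er>c_1$, the factor $c$ can be absorbed in the exponential.
\end{proof}

The admissible families we need are built from
\[
\bar\xi_i=\xi_i\one_{\{|\xi_i|\le h\}},\qquad J_i=\one_{\{|\xi_i|>h\}},\qquad
q_i=\bar\xi_i^{\,2}-\E_{i-1}\bar\xi_i^{\,2},\qquad Q_k=\sum_{i\le k}q_i .
\]

\begin{lemma}\label{leadm}
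Let $f$ be differentiable on $\mathbf R$, with $|f'|\le\frac32$ and $|f'(y)-f'(z)|\le|y-z|$. For
$\vartheta\in[0,3]$, the variables
\[
y_i=\bar\xi_i-x\big(f(Q_i)-f(Q_{i-1})\big)+\vartheta hJ_i
\]
satisfy (B1) and (B2).
\end{lemma}

\begin{proof}
We have $|q_i|\le(w_i\wedge h)^2$, so the middle term is at most $\frac32\lambda(w_i\wedge h)^2$ in
absolute value. Also $|\bar\xi_i|+3hJ_i\le3(w_i\wedge h)$ and $(|\xi_i|+3h)J_i\le4\lambda\xi_i^2$. This
gives (B1).

Next, $|f(Q_i)-f(Q_{i-1})-f'(Q_{i-1})q_i|\le q_i^2/2$ and $\E_{i-1}q_i=\E_{i-1}\xi_i=0$. Hence
\[
|\E_{i-1}y_i|\le\E_{i-1}[(|\xi_i|+3h)J_i]+\tfrac12\lambda\,\E_{i-1}\bar\xi_i^{\,4}
\le4h\ell_i+\tfrac12h^3\ell_i .\qedhere
\]
\end{proof}

\section{Proof of the main results}\label{sec4}

We prove Theorem \ref{th4} first, deduce the other upper bounds, and finish with the examples.

\subsection{Proof of Theorem \ref{th4}}

Write $\bar M=\sum_i\bar\xi_i$, $\bar V=(\sum_i\bar\xi_i^{\,2})^{1/2}$, $U=(\sum_i\xi_i^2J_i)^{1/2}$ and
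$J=\sum_iJ_i$. Then $[M]_n=\bar V^2+U^2$. Since $\E_{i-1}[\xi_i^2J_i]\le h^2\ell_i$, condition (A1) gives
\begin{equation}\label{VQ}
-\delta^2-h^2\Delta\le\bar V^2-1-Q_n\le\delta^2 .
\end{equation}

\emph{Lower bound.}
In Lemma \ref{leadm} take $f(q)=q/2$ and $\vartheta=0$, so that $L=\bar M-xQ_n/2$. Let
$G_i=\{|\xi_i|\le\max\{h,2\sigma_i\}\}$. Condition (B3) follows from Chebyshev's inequality and
$J_i\le\psi(\xi_i/h)$.

On $G$, the equality $J_i=1$ forces $\sigma_i>h/2$, and then Lemma \ref{lepsi} gives
\[
\xi_i^2\le4\sigma_i^2\le8h^2\psi(\sigma_i/h)\le24h^2\ell_i .
\]
Hence $U^2\le24h^2\Delta$ and $|M_n-\bar M|\le\lambda U^2\le24h\Delta$ on $G$. With \eqref{VQ}, we obtain
on $G$
\[
M_n-\frac x2\big(1+[M]_n\big)\ge L-u,\qquad\text{where } u=x+\tfrac12x\delta^2+36h\Delta .
\]
If the left side is nonnegative, then $W_n\ge x$, because $1+[M]_n\ge2\sqrt{[M]_n}$. (If $[M]_n=0$, then
necessarily $x=0$.) Proposition \ref{tail} now gives $\PP(W_n\ge x)\ge\bP(x)e^{-C\Er}$.

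\emph{Upper bound.}
Let $f(q)=(q-q^2)/2$ on $[-1,1]$, extended to a $C^1$ function which is affine on each of the two
remaining half-lines. It satisfies the hypotheses of Lemma \ref{leadm}, and $f\le\frac18$. Moreover,
\[
1+f(q)\le\sqrt{1+q},\qquad q\ge-1 .
\]
For $|q|\le1$ this holds because $1+q/2-\sqrt{1+q}=(\sqrt{1+q}-1)^2/2\le q^2/2$. For $q>1$ it holds
because $f(q)<0$. Take $\vartheta=3$ and $G_i=\Omega$, so that $L=\bar M-xf(Q_n)+3hJ$.

Suppose that $W_n\ge x$ and $J\le x^2$. Two applications of the Cauchy--Schwarz inequality give
\[
\bar M+\sqrt J\,U\ge M_n\ge x\sqrt{\bar V^2+U^2}\ge\sqrt{x^2-J}\;\bar V+\sqrt J\,U .
\]
We also have $0\le x-\sqrt{x^2-J}\le2hJ$. This is clear if $J=0$; otherwise $x\ge1$, and the difference
is at most $J/x\le2hJ$. Consequently,
\[
\bar M\ge\sqrt{x^2-J}\,\big(1+f(\bar V^2-1)\big)\ge x\big(1+f(\bar V^2-1)\big)-3hJ .
\]
By \eqref{VQ} and $|f'|\le\frac32$, this implies $L\ge x-\frac32(x\delta^2+h\Delta)$. Proposition
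\ref{tail} yields
\begin{equation}\label{up1}
\PP(W_n\ge x,\ J\le x^2)\le\bP(x)e^{C\Er}.
\end{equation}

If $J>x^2$, then $J\ge\max\{1,x^2\}\ge\lambda^2/4$. Since $\E_{i-1}e^{4J_i}\le\exp\{e^4\ell_i\}$, the
process $\exp\{\sum_{i\le k}(4J_i-e^4\ell_i)\}$ is a supermartingale, and so $\E e^{4J}\le e^{C\Delta}$.
Markov's inequality for $e^{4J}-1$ gives
\begin{equation}\label{up2}
\PP(J>x^2)\le\frac{e^{C\Delta}-1}{e^{\lambda^2}-1}\le C\big(e^{C\Er}-1\big)\bP(x).
\end{equation}
Add \eqref{up1} and \eqref{up2}, and use $1+k(e^y-1)\le e^{ky}$ for $k\ge1$ and $y\ge0$. We obtain
$\PP(W_n\ge x)\le\bP(x)e^{C\Er}$. \qed

\subsection{Proofs of Theorems \ref{th1} and \ref{th2}}

Put $\tau=\eps^{\rho/(2+\rho)}$ and $I(r)=\{i:\langle M\rangle_i>1-r^2\}$. Suppose that $\sigma_i\le k$
for all $i$. Separating the first index of $I(r)$, we get
\begin{equation}\label{window}
\sum_{i\in I(r)}\sigma_i^2\le k^2+r^2+\delta^2\le2r^2,\qquad r\ge k+\delta .
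\end{equation}
By Jensen's inequality, we may take $k=\tau$ under (A2), and $k=\gamma$ under (A4).

Assume (A2) with $\rho\le1$. Since $\psi(u)\le|u|^{2+\rho}$, we have
$\Delta_x\le\lambda^{2+\rho}\eps^\rho$ and $\Lambda(r)\le(\tau/r)^{2+\rho}$. Thus \eqref{crit} holds with
$a=\tau+\delta$.

Assume (A2) with $\rho>1$. For any set $I$ of indices, H\"older's inequality gives
\[
\sum_{i\in I}\E_{i-1}|\xi_i|^3\le\eps\Big(\sum_{i\in I}\sigma_i^2\Big)^{1-1/\rho}.
\]
Hence $\Delta_x\le2\lambda^3\eps$. By \eqref{window}, also
$\Lambda(r)\le2\eps r^{-1-2/\rho}=2(\tau/r)^{1+2/\rho}$ for $r\ge\tau+\delta$. Thus \eqref{crit} holds
with $a=\rho\tau+\delta$.

In both cases $\Delta_x\le2\lambda^2(\lambda\eps)^{\rho_1}$, so Theorem \ref{th4} applies when
$\lambda\eps\le c_\rho$. Since $\eps^{\rho_1}\le\tau$, we have
$\Delta_x\le8(x^{2+\rho_1}\eps^{\rho_1}+\tau)$. This proves Theorem \ref{th1}.

Assume (A4). Then $\Delta_x\le2\lambda^{2+\rho}\gamma^\rho$, and \eqref{window} gives
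$\Lambda(r)\le2(\gamma/r)^\rho$ for $r\ge\gamma+\delta$. Since $\gamma\le\widetilde\gamma$ and
$\int_\gamma^1(\gamma/r)^\rho dr\le C_\rho\widetilde\gamma$, condition \eqref{crit} holds with
$a=C_\rho\widetilde\gamma+\delta$. This proves \eqref{new2}. If (A2) holds as well, then
\[
\Delta_x\le\lambda^{2+\rho}\min\{\eps^\rho,2\gamma^\rho\}\le4x^{2+\rho}\eps^\rho+8\gamma^\rho,
\]
which gives the last assertion of Theorem \ref{th2}. \qed

\subsection{Proofs of Corollaries \ref{co1} and \ref{co2}}

The first assertion of Corollary \ref{co1} follows from \eqref{new1}, because
$\tau\le\eps^{\rho_1/(2+\rho_1)}$. For the second, let $\beta$ be $\tau+\delta$ or
$\widetilde\gamma+\delta$, according to the case. We may assume that $\beta\le c_\rho$. For
$0\le x\le x_1:=\sqrt{2|\ln\beta|}$, the theorems give $|R_n(x)|\le C_\rho\lambda^3\beta\le1$. Hence
$|\PP(W_n\ge x)-\bP(x)|\le C_\rho\beta$. For $x>x_1$, both tails are at most $C\beta$ by monotonicity.
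Negative $x$ are handled by changing signs.

To prove Corollary \ref{co2}, we stop and complete the martingale, as in \cite{B82}. Let
$\delta_*=\delta\sqrt{\lambda^2+|\ln\delta|}$, which is small when $\lambda\delta$ is small. Put
$\xi_i'=\xi_i\one_{\{\langle M\rangle_i\le1+\delta_*^2\}}$ for $i\le n$. Append $N\ge\gamma^{-2}$ further
differences
\[
\pm\sqrt{(1-\delta_*^2-\langle M'\rangle_n)_+/N}
\]
with independent fair signs. The new sequence satisfies (A4), and it satisfies (A1) with $\delta_*$. Its
self-normalized sum $W'$ equals $W_n$ on $\{|\langle M\rangle_n-1|\le\delta_*^2\}$. So
$\PP(W'\ne W_n)\le K_0\delta e^{-\lambda^2}$.

Apply Theorem \ref{th2} to $W'$. If $\lambda(\gamma+\delta)$ is small enough, the right side of
\eqref{new2} is at most $\lambda^2/4$, whence $\PP(W'\ge x)\ge ce^{-\lambda^2}$. Therefore
\[
\PP(W_n\ge x)=\PP(W'\ge x)\big(1+O(K_0\delta)\big).
\]
It remains to note that $\lambda\delta_*\le\lambda^2\delta+\lambda\delta\sqrt{|\ln\delta|}$ and
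$x^2\delta_*^2\le C(x^4\delta^2+x^2\delta)$. \qed

\subsection{Proof of Theorem \ref{th3}}

It suffices to attain the largest term of each bound, so we may treat the terms separately. The idea of
changing the conditional law near the threshold goes back to Bolthausen \cite{B82}; see also
\cite{H88,M13,FS18}.

For $v,s>0$ and $\mu\ge0$ with $\mu s^2<v$, a \emph{block} $\B(v,\mu,s)$ consists of $N$ i.i.d.\ variables.
Each equals $-s$, which we call a jump, with probability $\mu/N$. Otherwise it equals
$\mu s/(N-\mu)\pm\varsigma_N$ with a fair sign. The mean is zero, and $\varsigma_N$ is chosen so that the
variance is $v/N$. Then $N\varsigma_N^2\to v-\mu s^2$ as $N\to\infty$, and the following facts are
immediate.
\begin{itemize}
\item The sum of the absolute moments of order $2+\rho$ tends to $\mu s^{2+\rho}$. In particular, the
block satisfies (A4) for large $N$ if $\mu s^{2+\rho}\le\gamma^\rho v/2$.
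\item The probability of no jump tends to $e^{-\mu}$. Given no jump, the sum converges in law to
$\mathcal N(\mu s,v-\mu s^2)$, and the sum of squares converges in probability to $v-\mu s^2$.
\end{itemize}
When $\mu=0$ we write $\B(v)$; its steps are $\pm\sqrt{v/N}$. In the examples built from blocks, all other
parameters are fixed first, and then $N$ is taken large. We also record an elementary bound:
\begin{equation}\label{dens}
\text{for } 0<r\le h/2,\ \text{the density of }\mathcal N(0,1-r^2)\text{ is at least }c\varphi(x)
\text{ on }[x-2r,x].
\end{equation}
Indeed, $y^2/(1-r^2)\le x^2+2$ on this interval.

\medskip
\emph{Example 1: the term $x^2\delta^2+\lambda\delta$.}
Let $\delta>0$. Run $\B(1-\delta^2)$. If its sum is less than $x\sqrt{1-\delta^2}$, let all later
differences be zero. Otherwise run $\B(\delta^2)$. Conditions (A1), (A2) and (A4) hold for large $N$, and
$\PP(W_n\ge x)$ tends to $p=\PP(Z_1\ge x,Z_2\ge x)$. Here $(Z_1,Z_2)$ is a standard bivariate normal pair
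with correlation $\cos\alpha$, where $\alpha=\arcsin\delta$. In polar coordinates,
\[
p=\frac1\pi\int_{\alpha/2}^{\pi/2}e^{-x^2/(2\cos^2\phi)}d\phi
=\frac{e^{-x^2/2}}\pi\int_{\tan(\alpha/2)}^\infty g(s)\,ds,\qquad g(s)=\frac{e^{-x^2s^2/2}}{1+s^2}.
\]
For $\alpha=0$ the same formula gives $\bP(x)$. Since $\tan(\alpha/2)\ge\delta/2$ and
$g(s+\delta/2)\le e^{-x^2\delta^2/8}g(s)$ for $s\ge0$, we get
\begin{equation}\label{biv}
p\le\bP(x)\,e^{-x^2\delta^2/8}.
\end{equation}
If $\lambda\delta>1$, then $x^2\delta^2\ge c\lambda\delta$. If $\lambda\delta\le1$, then
$\int_0^{\delta/2}g\ge c\delta$ and $\int_0^\infty g\le Ch$, so $p\le\bP(x)(1-c\lambda\delta)$. In both
cases $R_n(x)\le-c(x^2\delta^2+\lambda\delta)$ for large $N$.

To obtain the normalization $B_n^2=\E S_n^2$, use $\delta/2$ in place of $\delta$ and rescale. Examples
2--5 all have $\langle M\rangle_n=1$.

\medskip
\emph{Example 2: the term $\lambda^{2+\rho}\eps^\rho$, for $\rho\le1$.}
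Use the single block $\B(1,\mu,s)$ with $s=12h$ and $\mu=\eps^\rho/(2s^{2+\rho})$. It satisfies (A2), and
also (A4) with $\gamma=\eps$. Since $\lambda\eps\le1$, we have $\mu s^2\le\frac12$ and $\mu s\le\lambda/2$.
Keeping only the event of no jump, we find
\[
\liminf_{N\to\infty}\PP(W_n\ge x)\ge e^{-\mu}\,\bP(x-\mu s).
\]
For $y\ge x-\lambda/2=(x-1)/2$ we have $\varphi(y)/\bP(y)\ge\max\{y,\frac12\}\ge\lambda/6$. Therefore
\[
\liminf_{N\to\infty}R_n(x)\ge\mu s\lambda/6-\mu=\mu\ge c\lambda^{2+\rho}\eps^\rho .
\]

\medskip
\emph{Example 3: the term $x^3\eps$, for $\rho>1$ and large $x$.}
Let the $X_i$ be i.i.d., equal to $2$ with probability $\frac13$ and to $-1$ with probability $\frac23$.
Take $n=\lceil2\eps^{-2}\rceil$ and $B_n^2=2n$. Then $|\xi_i|\le\eps$, so (A2) holds. Since
$X_i^2=X_i+2$, we have $[M]_n=1+M_n/\sqrt{2n}$. Thus $W_n\ge x$ if and only if $M_n\ge y$, where
\[
y=\frac{x^2}{2\sqrt{2n}}+x\sqrt{1+\frac{x^2}{8n}} .
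\]
Cram\'er's theorem \cite[Chapter VIII]{P75} states that, for $0\le y=o(\sqrt n)$,
\[
\frac{\PP(M_n\ge y)}{\bP(y)}=\exp\Big\{\frac{y^3}{\sqrt n}\,\mathcal L\Big(\frac y{\sqrt n}\Big)\Big\}
\Big(1+O\Big(\frac{1+y}{\sqrt n}\Big)\Big),
\]
where $\mathcal L$ is analytic near zero and
$\mathcal L(0)=\E X_1^3/(6(\E X_1^2)^{3/2})=1/(6\sqrt2)$. Also
$\ln(\bP(y)/\bP(x))\le-x(y-x)\le-x^3/(2\sqrt{2n})$. Hence $R_n(x)\le-(1+o(1))x^3/(3\sqrt{2n})$ whenever
$x\to\infty$ and $x=o(\sqrt n)$. It follows that there is an absolute constant $x_0$ such that
$R_n(x)\le-cx^3\eps$ for $x_0\le x\le c/\eps$.

\medskip
\emph{Example 4: the term $\lambda\tau$, for $\lambda\tau\le1$.}
Let $r=\tau/2$. Run $\B(1-r^2)$ and call its sum $U$. If $x-2r<U<x-r$, make one fair step $\pm r$, followed
by zeros. Otherwise run $\B(r^2)$. Then $[M]_n=\langle M\rangle_n=1$, and (A2) holds for large $N$ because
$r^{2+\rho}<\eps^\rho$.

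From the exceptional interval the single step cannot reach $x$. In the limit, the block $\B(r^2)$ would
have ended above $x$ with probability at least $\bP(2)$. By \eqref{dens},
\[
\lim_{N\to\infty}\PP(W_n\ge x)\le\bP(x)-cr\varphi(x)\le\bP(x)(1-c\lambda\tau).
\]

\medskip
These examples prove the assertion about \eqref{new1}. Indeed, take $c_\rho$ so small that
$(2+x_0)\tau\le1$. If $\lambda\tau>1$, then $x>1+x_0$ and
$\lambda\tau\le(\lambda\tau)^{2+\rho_1}\le8x^{2+\rho_1}\eps^{\rho_1}$, so Example 4 is not needed. If
$\rho>1$ and $x<x_0$, then $x^3\eps\le x_0^3\tau$ and $\lambda\tau\le1$, so Example 4 replaces Example 3.

Examples 1 and 2 also prove the assertion about \eqref{new2}, unless $\rho=1$ and
$\lambda^2\le|\ln\gamma|$. We now treat this case, with $\gamma$ small.

\medskip
\emph{Example 5: the term $\lambda\gamma|\ln\gamma|$.}
Let $r_j=2^{-j-1}h$, and let $m$ be the largest integer with $r_m\ge\gamma^{1/3}$. Then
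$m\ge c|\ln\gamma|$. For $0\le j\le m$, put
\[
v_j=r_j^2-r_{j+1}^2,\qquad s_j=40r_j,\qquad
\mu_j=\frac{\gamma v_j}{2s_j^3}=\frac{3}{8\cdot40^3}\,\frac\gamma{r_j}.
\]
Note that $\sum_j\mu_j\le\gamma^{2/3}$. Run $\B(1-r_0^2)$ and call its sum $U_0$. For $j=0,\dots,m$, run
$\B(v_j,\mu_j,s_j)$ if $U_j\in[x,x+r_j]$, and run $\B(v_j)$ otherwise. Call the new total $U_{j+1}$.
Finish with $\B(r_{m+1}^2)$. Then $\langle M\rangle_n=1$, and (A4) holds for large $N$.

Kill the sequence $(U_j)$ at the first jump. The endpoints of the intervals have probability zero in the
limit, so as $N\to\infty$ the killed sequence converges in law to a killed Markov chain with normal
increments. For this limiting chain, put
\[
p_j=\E\Big[\Phi\Big(\frac{U_j-x}{r_j}\Big);\ \text{alive at }j\Big],\qquad
\pi_j=\PP\big(U_j\in[x,x+r_j],\ \text{alive at }j\big).
\]
Then $p_0=\bP(x)$. In the absence of jumps, $[M]_n\le1+o(1)$ in probability. Hence
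\[
\liminf_{N\to\infty}\PP(W_n\ge x)\ge p_{m+1}.
\]

Suppose that the chain is alive at $j$, and let $z=(U_j-x)/r_j$. If $z\notin[0,1]$, the conditional mean of
the variable defining $p_{j+1}$ is $\Phi(z)$. If $z\in[0,1]$, it is
\[
e^{-\mu_j}\,\Phi\Big(\frac{z+40\mu_j}{\sqrt{1-1600\mu_j}}\Big)
\ge\Phi(z)+40\varphi(2)\mu_j-\mu_j\ge\Phi(z)+\mu_j .
\]
Thus $p_{j+1}\ge p_j+\mu_j\pi_j$.

It remains to bound $\pi_j$ from below. At step $j$, the killing probability, the standardized shift of
the mean and the relative change of the variance are all $O(\mu_j)$. So the increment law is within
$C\mu_j$ of $\mathcal N(0,v_j)$ in total variation. Given $U_0$, the law of the whole chain is therefore
within $C\gamma^{2/3}$ of that of the walk with independent $\mathcal N(0,v_j)$ increments. If
$U_0\in[x-r_0,x]$ and $1\le j\le m$, this walk lies in $[x,x+r_j]$ at time $j$ with probability at least
$cr_j/r_0$. Since $r_j/r_0\ge\gamma^{1/3}$, the error $C\gamma^{2/3}$ is negligible for small $\gamma$. By
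\eqref{dens},
\[
\pi_j\ge c\,\frac{r_j}{r_0}\,\PP(x-r_0\le U_0\le x)\ge cr_j\varphi(x),\qquad1\le j\le m .
\]
We conclude that
\[
p_{m+1}\ge\bP(x)+cm\gamma\varphi(x)\ge\bP(x)\big(1+c\lambda\gamma|\ln\gamma|\big).
\]
As $\lambda\gamma|\ln\gamma|\le1$, this gives $R_n(x)\ge c\lambda\gamma|\ln\gamma|$ for large $N$. \qed

\subsection{Proofs of Remarks \ref{re1} and \ref{re2}}\label{secrem}

For Remark \ref{re1}, let $x=2\sqrt k$ with $k$ a positive integer, and let $n\ge\eps^{-2}$. Use steps equal
to $\pm\eps$ with probability $1/(2n\eps^2)$ each, and to zero otherwise, until $k$ nonzero steps have
occurred. After that, use fair steps $\pm n^{-1/2}$ up to time $n$. Conditions (A1)--(A3) hold with
$\delta=0$ and $\kappa_n=n^{-1/2}$.

If the switch never occurs, then $W_n\le\sqrt k<x$. If it occurs, then $x\sqrt{[M]_n}\ge2k\eps$, while the
first phase contributes at most $k\eps$ to $M_n$. Hoeffding's inequality for the second phase gives
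\[
\PP(W_n\ge x)\le e^{-k^2\eps^2/2}=e^{-x^4\eps^2/32}.
\]
When $x\eps\to\infty$, this contradicts \eqref{old1} and \eqref{new1}, however large $n$ is.

For Remark \ref{re2}, let $x\delta\to0$ and $x^2\delta\to\infty$, and put $d=x^2\delta^2/8$. Run $\B(1-d)$
and call its sum $U$. Stop if $x/2\le U<x\sqrt{1-d}$, and otherwise run $\B(d)$. Hoeffding's inequality
gives $\PP(U\ge x/2)\le e^{-x^2/8}=e^{-d/\delta^2}$, so (A1$'$) holds with $K_0=1$. Condition (A4) holds
with $\gamma=N^{-1/2}$.

Use \eqref{biv} on $\{U\ge x\sqrt{1-d}\}$, and Hoeffding's inequality for the second block on
$\{U<x/2\}$. This gives
\[
\limsup_{N\to\infty}\PP(W_n\ge x)\le\bP(x)e^{-x^2d/8}+e^{-x^2/(8d)}
=\bP(x)e^{-x^4\delta^2/64}+e^{-1/\delta^2}.
\]
The last term is negligible because $x\delta\to0$. Thus $R_n(x)\le-cx^4\delta^2$ for large $N$. All the
other terms in Corollary \ref{co2} and in \cite[Theorem 2.1]{FS23} are $o(x^4\delta^2)$ when $N$ is large
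enough. \qed

\end{document}
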